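\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\dv}{div}

\title[Nef partitions and Calabi--Yau compactifications]{Nef partitions and Calabi--Yau compactifications for weighted complete intersections}
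\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Przyjalkowski and Shramov conjectured that a smooth well formed Fano weighted complete intersection has a nice nef partition and a toric Landau--Ginzburg model, and recently proved the first assertion. We show that every nice nef partition gives a model with a terminal log Calabi--Yau compactification, so that the second assertion holds if terminal singularities are allowed. We also show that these singularities cannot be avoided. In every codimension there are examples, such as a hypersurface of degree $12$ in $\PP(1^7,3,4)$, for which no nice nef partition gives a model with a smooth projective Calabi--Yau compactification. The obstruction comes from quantum cohomology of the fibers.
\end{abstract}

\maketitle

\section{Introduction}

Givental's mirror~\cite{Gi} of a Fano complete intersection in a toric variety is built from a combinatorial datum called a nef partition. We work over $\CC$ in the following setting. Let $X\subset\PP=\PP(a_0,\ldots,a_N)$ be a smooth well formed Fano weighted complete intersection of multidegree $(d_1,\ldots,d_c)$ and dimension $n=N-c\ge2$. Its index is
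$$
d_0=a_0+\ldots+a_N-d_1-\ldots-d_c>0.
$$
We make the usual assumption that $d_i\ne a_j$ for all $i\ge1$ and all $j$. For a general $X$ a weight and an equal degree can be cancelled, see~\cite[\S4]{PS26}.

\begin{definition}
A \emph{nef partition} for $X$ is a decomposition of $\{0,\ldots,N\}$ into disjoint sets $S_0,\ldots,S_c$ with $\sum_{j\in S_i}a_j=d_i$ for all $i$. It is \emph{nice} if $a_j=1$ for some $j\in S_0$.
\end{definition}

A nice nef partition turns Givental's model into a Laurent polynomial $f_X$ in $n$ variables. Up to an additive constant $f_X$ is a weak Landau--Ginzburg model of $X$, and its Newton polytope is the fan polytope of a toric degeneration of $X$; see~\cite{ILP} and~\cite[\S4]{PS26}. One calls $f_X$ a \emph{toric Landau--Ginzburg model} if it also has a compactification of the following kind.

\begin{definition}\label{def:CY}
A \emph{Calabi--Yau compactification} of a Laurent polynomial $f$ is a normal variety $\mathcal Y$ with $K_{\mathcal Y}\sim0$ that contains $(\CC^*)^n$ as an open subset, and on which $f$ extends to a projective morphism to $\mathbb A^1$. A \emph{log Calabi--Yau compactification} is a normal projective compactification $\overline{\mathcal Y}$ of $(\CC^*)^n$ on which $f$ extends to a morphism $\bar f$ to $\PP^1$ with $-K_{\overline{\mathcal Y}}\sim\bar f^*(\infty)$.
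\end{definition}

Removing the fiber over infinity from the second kind of compactification gives the first kind. The standard definition of a toric Landau--Ginzburg model~\cite{Prz13,PS26} asks for $\mathcal Y$ to be smooth.

Nice nef partitions were constructed for complete intersections of Cartier divisors in~\cite{Prz11}, and in codimension $2$ by Przyjalkowski and Shramov~\cite[Theorem~1.3]{PS19}. They conjectured~\cite[Conjecture~1.5]{PS19} that every $X$ has a nice nef partition and a toric Landau--Ginzburg model. After the partial results of~\cite{Ov} they proved the first half of the conjecture.

\begin{theorem}[{\cite[Theorem~1.3]{PS26}}]\label{thm:PS}
Every smooth well formed Fano weighted complete intersection has a nice nef partition.
\end{theorem}

The step left open in~\cite{PS26} is to compactify $f_X$. This was done for complete intersections in usual projective spaces in~\cite{Prz18}, and for cyclic covers of index $1$ in~\cite{Prz22}, where singularities appear only over infinity. Our main theorem carries out this step in general, and shows that smoothness is too much to ask for.

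\begin{theorem}\label{thm:main}
Let $f_X$ be the Laurent polynomial given by any nice nef partition for $X$.
\begin{itemize}
\item[(i)] The polynomial $f_X$ has a log Calabi--Yau compactification with $\QQ$-factorial Gorenstein terminal singularities.
\item[(ii)] Suppose that $d_0\ge2$, the weights are pairwise coprime, and $d_2,\ldots,d_c$ are coprime to all the weights. Suppose also that a general complete intersection $Z\subset\PP$ of multidegree $(d_0,\ldots,d_c)$ has a finite non-empty singular locus. Then a very general fiber of $f_X$ is not birational to any smooth projective variety with trivial canonical class. In particular, $f_X$ has no smooth Calabi--Yau compactification.
\end{itemize}
\end{theorem}

Here $Z$ is a general anticanonical divisor of a general $X$. The coprimality assumptions hold automatically for hypersurfaces.

\begin{corollary}\label{cor:main}
If terminal compactifications are allowed, then every $X$ has a nice nef partition and a toric Landau--Ginzburg model. If smooth compactifications are required, then for all $c\ge1$ and $r\ge2$ there is an $X$ of codimension $c$ and index $r$ for which no nice nef partition gives a toric Landau--Ginzburg model.
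\end{corollary}

Thus, as statements about $f_X$, the assertions on toric Landau--Ginzburg models in~\cite[Theorem~1.2, Corollary~1.4, Conjecture~1.5]{PS19} are true for terminal compactifications and false for smooth ones. The negative result has two limits. It uses the projectivity in Definition~\ref{def:CY}, while~\cite{PS26} only asks for properness. Also, it covers all Laurent polynomials fiberwise birational to $f_X$, such as its mutations, but it does not exclude an unrelated Laurent polynomial with the same period. So we do not disprove the wider conjecture of~\cite{Prz13} that every smooth Fano variety has some toric Landau--Ginzburg model.

To prove~(ii) we compute the Euler characteristic of a hypothetical smooth minimal model of a fiber in two ways. The first is Batyrev's stringy formula. The second uses the Hodge atoms of Katzarkov, Kontsevich, Pantev, and Yu~\cite{KKPY} together with Iritani's toric mirror theorem. The two answers differ by a sum of positive contributions of the singular points of $Z$.

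In~\S\ref{sec:LG} we collect basic properties of $f_X$, and in~\S\ref{sec:cone} we compactify its fibers. Assertion~(i) is proved in~\S\ref{sec:terminal}. The cohomology and the quantum cohomology of the fibers are studied in~\S\ref{sec:cohomology} and~\S\ref{sec:quantum}, and assertion~(ii) is proved in~\S\ref{sec:proof}. The examples are given in~\S\ref{sec:examples}.

\section{Nef partitions and Landau--Ginzburg models}\label{sec:LG}

The variety $X$ is disjoint from the singular locus of $\PP$. Hence if $k$ weights have a common divisor greater than $1$, then at least $k$ of the degrees $d_1,\ldots,d_c$ lie in the semigroup generated by these weights, see~\cite[Proposition~2.2]{PS26}. This has the following consequence (cf.~\cite[\S5]{PST}).

\begin{lemma}\label{lem:inequality}
Let $J$ be a set of indices of weights greater than $1$. Let $I\subset\{1,\ldots,c\}$ contain every $i\ge 1$ such that $d_i$ lies in the semigroup generated by $a_j$, $j\in J$. If $I$ and $J$ are not both empty, then $\sum_{i\in I}d_i>\sum_{j\in J}a_j$.
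\end{lemma}

\begin{proof}
For $\delta\ge2$ the number
$$
c_\delta=\#\{i\in I : \delta\mid d_i\}-\#\{j\in J : \delta\mid a_j\}
$$
is non-negative. Let $\varphi$ and $\mu$ be the Euler and M\"obius functions. Every integer $b\ge2$ is the sum of $\varphi(\delta)-\mu(\delta)$ over its divisors $\delta\ge2$, and each of these summands is positive. Thus
$$
\sum_{i\in I}d_i-\sum_{j\in J}a_j=\sum_{\delta\ge2}\big(\varphi(\delta)-\mu(\delta)\big)c_\delta\ge0.
$$
If all $c_\delta$ vanish, then the largest of our numbers is both a weight and a degree, which is excluded.
\end{proof}

Fix a nice nef partition. Choose $s_i\in S_i$ with $a_{s_0}=1$, and put $S_i'=S_i\setminus\{s_i\}$. Then
$$
f_X=\frac{\prod_{i=1}^c\big(1+\sum_{j\in S_i'}\xi_j\big)^{d_i}}{\prod_{i=0}^c\prod_{j\in S_i'}\xi_j^{a_j}}+\sum_{j\in S_0'}\xi_j.
$$
Another choice of $s_1,\ldots,s_c$ amounts to a monomial change of variables.

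\begin{lemma}\label{lem:f}
The polynomial $f_X$ has a pole along every toric divisorial valuation, and a simple pole along one of them. Its general fiber is irreducible.
\end{lemma}

\begin{proof}
The Newton polytope of the first summand is a product of simplices. The exponent of $\prod_{j\in S_0'}\xi_j^{-a_j}$ lies in its relative interior. Taking the remaining summands into account, we see that the origin is an interior point of the Newton polytope of $f_X$. This gives the first assertion.

At least two weights equal $1$. This is clear if $c=0$, and otherwise follows from Lemma~\ref{lem:inequality} applied to all degrees and all weights greater than $1$. Since $|S_i|\ge2$ for $i\ge1$, we may assume that $a_j=1$ for some $j\notin\{s_0,\ldots,s_c\}$. Then the pole along $\xi_j=0$ is simple.

If a general fiber is reducible, then $f_X=P(h)$ for a rational function $h$ and a rational function $P$ in one variable of degree greater than $1$. As $f_X$ has a simple pole, $P$ has at least two poles, and we may place them at $0$ and $\infty$. Then $h$ is invertible on the torus, so it is a monomial. This is impossible, because the Newton polytope has dimension $n\ge2$.
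\end{proof}

Denote by $\Pi_m\subset(\CC^*)^m/\CC^*$ the hypersurface on which the sum of the coordinates vanishes. It is empty for $m=1$, and $\chi(\Pi_m)=(-1)^m$ for $m\ge2$. Put
$$
U=\Big\{x\in(\CC^*)^{N+1} : \sum_{j\in S_i}x_j=1,\ i=0,\ldots,c\Big\}\cong\prod_{i=0}^c\Pi_{|S_i|+1}.
$$
Let $\psi=\prod x_j^{a_j}$, and let $U_t\subset U$ be given by $\psi=t$. The polynomial $f_X$ is birationally equivalent to the function $\sum_{j\in S_0}x_j$ on the variety defined by $\psi=1$ and $\sum_{j\in S_i}x_j=1$, $i\ge1$; see~\cite[\S2]{PS19}. Rescaling the variables $x_j$, $j\in S_0$, we see that a general fiber $f_X^{-1}(\lambda)$ is birational to $U_t$ with $t=\lambda^{-d_0}$.

\section{The cone of monomials}\label{sec:cone}

We use a version of the Cayley cone of Batyrev and Borisov~\cite{BB}. Put
$$
\Lambda=\Big\{(u,v)\in\ZZ^{N+1}\oplus\ZZ^{c+1} : \sum_{j=0}^Na_ju_j=\sum_{i=0}^cd_iv_i\Big\},
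$$
and let $C\subset\Lambda_\RR$ be the cone where all coordinates are non-negative. The \emph{height} of $k=(u,v)$ is $|k|=\sum v_i$. A lattice point of height $1$ in $C$ is an index $i$ together with a monomial of degree $d_i$. Call $v_i$ and $u_j$, $j\in S_i$, the \emph{$i$-th group} of coordinates. Let $e_i\in C$ be the point whose coordinates are $1$ in the $i$-th group and $0$ elsewhere.

A non-zero face $G$ of $C$ is determined by the non-empty sets $J$ and $I$ of indices of those $u_j$ and $v_i$ that do not vanish on it. We write $G=(J,I)$, so that $\dim G=|J|+|I|-1$, and put
$$
\eps(G)=(-1)^{|J|+|I|},\qquad g(G)=\gcd(a_j,\,d_i : j\in J,\ i\in I).
$$
Let $m_i(G)$ be the number of coordinates of the $i$-th group that vanish on $G$. Thus $e_i\in G$ if and only if $m_i(G)=0$.

Any point of $\Lambda_\RR$ can be shifted by a unique combination of the $e_i$ so that the minimal coordinate in each group becomes zero. Hence the faces containing no $e_i$ project onto the cones of a complete fan in $\Lambda/\langle e_0,\ldots,e_c\rangle$, and the projection is bijective on lattice points. The toric variety of this fan is the normalization of the hypersurface
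$$
\prod x_j^{a_j}=\prod\eta_i^{d_i}
$$
in $\prod_{i=0}^c\PP^{|S_i|}$, where the $i$-th factor has coordinates $\eta_i$ and $x_j$, $j\in S_i$. Choose a projective toric resolution $V$ that does not subdivide unimodular cones~\cite[Theorem~11.1.9]{CLS}. We regard the cones $\sigma$ of its fan and their primitive generators $\rho$ as lying in $C$. The corresponding orbits and divisors are denoted by $O_\sigma$ and $D_\rho$.

Let $L_i$ be the pull-back to $V$ of $\mathcal O(1)$ from the $i$-th factor. Then
$$
K_V+L_0+\ldots+L_c\sim D=\sum_\rho(|\rho|-1)D_\rho\ge0.
$$
The cones $\sigma+\sum\RR_{\ge0}e_i$ and their faces form a unimodular fan $\Sigma$ with support $C$. Its toric variety $\widehat V$ is the total space of $\bigoplus L_i^{-1}$.

For $t\in\CC^*$ let $Y_t\subset V$ be the common zero locus of the sections $\sum_{j\in S_i}x_j-\eta_i$ of $L_i$, $0\le i\le c$, in which $x_{s_0}$ is replaced by $tx_{s_0}$. Its intersection with the open orbit is isomorphic to $U_t$.

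\begin{lemma}\label{lem:strata}
Let $\sigma\ne0$ be a cone of the fan of $V$, and let $G$ be the smallest face of $C$ containing it. Then $Y_t$ is transversal to $O_\sigma$, and
$$
Y_t\cap O_\sigma\cong(\CC^*)^{\dim G-\dim\sigma}\times U_G,
$$
where $U_G$ is a cyclic \'etale cover of $\prod_i\Pi_{m_i(G)}$ of degree $g(G)$. The total space of the family $\{Y_t\}$ is smooth. Its projection to $\CC^*$ has a single critical point, which is non-degenerate.
\end{lemma}

\begin{proof}
The orbit $O_\sigma$ is the product of a torus of dimension $\dim G-\dim\sigma$ and the torus whose cocharacter lattice is the quotient of $\Lambda$ by the $e_i$ and the span of $G$. The coordinates vanishing on $G$ embed this quotient into $\bigoplus_i\ZZ^{m_i(G)}/\ZZ(1,\ldots,1)$. The image is the sublattice of index $g(G)$ given by
\begin{equation}\label{eq:cover}
\sum_{j\notin J}a_ju_j\equiv\sum_{i\notin I}d_iv_i\pmod{g(G)}.
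\end{equation}
The equations of $Y_t$ on $O_\sigma$ are pulled back from those of a translate of $\prod\Pi_{m_i(G)}$. This proves the first assertion, and shows that the family is smooth along the boundary. The only critical point of $\psi$ on $U$ is given by $x_j=a_j/d_i$ for $j\in S_i$, and the Hessian of $\log\psi$ there is negative definite.
\end{proof}

Denote the critical value by $t_0$. For $t\ne t_0$ the variety $Y_t$ is smooth of dimension $n-1$, and it is connected by Lemma~\ref{lem:f}. By adjunction it carries a regular top form $\omega$ with divisor $D|_{Y_t}$.

\section{Terminal compactifications}\label{sec:terminal}

\begin{lemma}\label{lem:kappa}
The divisor $D$ has Iitaka dimension $0$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is unimodular, every lattice point of height $1$ in $C$ generates a ray of $\Sigma$. So it is enough to show that a linear function on $\Lambda$ is zero if it vanishes at the $e_i$ and is non-negative at all lattice points of height $1$ in $C$. Such a function has the form
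$$
(u,v)\mapsto\sum_j\alpha_ju_j-\sum_iv_i\sum_{j\in S_i}\alpha_j,
$$
where $\alpha$ is defined up to a multiple of $(a_0,\ldots,a_N)$. We may assume that all $\alpha_j$ are non-negative and that $J=\{j : \alpha_j=0\}$ is non-empty. If $d_i$ lies in the semigroup generated by $a_j$, $j\in J$, then non-negativity forces $S_i\subset J$. So if $J$ contains the index of a unit weight, then $\alpha=0$. Otherwise the sum of all such $d_i$ with $i\ge1$ is at most $\sum_{j\in J}a_j$, contrary to Lemma~\ref{lem:inequality}.
\end{proof}

The next argument follows Ishii's treatment~\cite{Is} of toric hypersurfaces.

\begin{proposition}\label{prop:fiber}
For a general $t$ the variety $Y_t$ has a minimal model with trivial canonical class.
\end{proposition}

\begin{proof}
Up to the action of the torus, the hypersurfaces $H_0,\ldots,H_c$ that cut out $Y_t$ are general members of base point free linear systems. So $\sum H_i$ has simple normal crossings. The minimal model program for $K_V+\sum H_i\sim D$ is toric. By Lemma~\ref{lem:kappa} it ends with a dlt pair $(V',\sum H_i')$ such that $K_{V'}+\sum H_i'\sim0$.

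The strict transform $Y'$ of $Y_t$ is a log canonical center of this pair. Hence it is normal, and $-K_{Y'}$ is $\QQ$-linearly equivalent to an effective divisor~\cite[Theorems~4.16 and~4.19]{Ko}. On the other hand, $\omega$ has no pole along any divisorial valuation. Thus $\dv\omega=0$ on $Y'$, and $Y'$ has canonical singularities. It remains to take a $\QQ$-factorial terminalization~\cite[Corollary~1.4.3]{BCHM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take a smooth projective compactification of $(\CC^*)^n$ on which $f_X$ extends to a morphism $\bar f$ to $\PP^1$. By Lemma~\ref{lem:f} the fibers are connected, and we may assume that the compactification contains a toric divisor $E$ along which $f_X$ has a simple pole. The form $\Omega=\bigwedge d\log\xi_j$ has at most simple poles, and has them exactly along toric valuations. So by Lemma~\ref{lem:f} the divisor
$$
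\Delta=\dv\Omega+\bar f^*(\infty)
$$
is effective. Its support is disjoint from the torus and does not contain $E$.

By Proposition~\ref{prop:fiber} a general fiber has a good minimal model. This implies that the minimal model program with scaling over $\PP^1$ ends with a relative good minimal model $\overline{\mathcal Y}$, see~\cite[Theorem~2.12 and Corollary~2.9]{HX}. It is $\QQ$-factorial and terminal. All contracted curves lie in the support of the transform of $\Delta$. Hence $\overline{\mathcal Y}$ contains the torus, and $E$ is not contracted.

The transform $\Delta'$ of $\Delta$ on $\overline{\mathcal Y}$ is relatively semiample. It is vertical, because a general fiber has Kodaira dimension $0$. By Zariski's lemma $\Delta'$ is a combination of whole fibers. But every fiber has a component outside $\Delta'$: the fiber over infinity contains $E$, and the other fibers meet the torus. Thus $\Delta'=0$, that is, $-K_{\overline{\mathcal Y}}\sim\bar f^*(\infty)$.
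\end{proof}

\section{Cohomology of the fibers}\label{sec:cohomology}

From here to the end of~\S\ref{sec:proof} we adopt the assumptions of Theorem~\ref{thm:main}(ii). We fix a very general $t$, and put $Y=Y_t$ and $m=\dim Y=n-1$. The arithmetic assumptions are used through the following observations.

\begin{remark}\label{rem:coprime}
Each $S_i$ has at least two elements. So no integer greater than $1$ divides all but one of the numbers $d_i$ and $a_j$, $j\in S_i$, as it would then divide all of them.

Furthermore, all weights divide $d_1$. If $g(G)>1$, then $G$ is a face of $(\{j\},\{0,1\})$ for some $j$ with $a_j>1$. The latter cone is the positive quadrant in the lattice $\{(v_0,v_1) : a_j\mid d_0v_0\}$, so it is unimodular. Hence every face $G$ with $g(G)>1$ is a cone of $\Sigma$.
\end{remark}

Let $H_\amb$ be the image of $H^*(V,\CC)$ in $H^*(Y,\CC)$, and let $\Hdg(Y)$ be the complex span of rational Hodge classes.

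\begin{lemma}\label{lem:Hodge}
One has $H^*(Y,\CC)=H_\amb\oplus T$, where $T\subset H^m(Y,\CC)$ is a non-trivial irreducible representation of the monodromy group that contains $H^{m,0}(Y)$. Moreover, $\Hdg(Y)=H_\amb$.
\end{lemma}

\begin{proof}
For a smooth variety write $P^p=W_pH^p$ for the image of the cohomology of a smooth compactification. Multiplying the variety by a torus does not change $P^p$.

Let $U'$ be either a non-empty variety $U_G$ or the cover of $U$ obtained by extracting a root of $\psi$. Its cohomology is the sum of the cohomology groups of rank one local systems on a product of varieties $\Pi_{m_i}$. For the trivial local system $H^p$ has weight $2p$. Each of the other local systems extends to the ambient product of tori, and is non-trivial on every factor by~\eqref{eq:cover} and Remark~\ref{rem:coprime}. By the Lefschetz theorem for non-degenerate hypersurfaces in tori, it has cohomology only in degree $\dim U'$. So in degrees less than $\dim U'$ the space $P^*(U')$ consists of constants. If the cover has degree $1$, this holds in all degrees.

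The Gysin sequences are right exact on the parts of the lowest weight. Hence the kernel of $H^p(Y)\to P^p(U_t)$ has a filtration by quotients of the spaces $P^{p-2\dim\sigma}(U_G)$, where $\sigma$ and $G$ are as in Lemma~\ref{lem:strata}. Let $p\le m$. If $g(G)>1$, then $\sigma=G$, so that $p-2\dim\sigma<m-\dim G=\dim U_G$. Thus the kernel is spanned by the classes of the intersections $Y\cap\overline O_\sigma$, and lies in $H_\amb$.

The spaces $H^*(Y_t)$ form a semisimple local system on $\CC^*\setminus\{t_0\}$, see~\cite[\S4.2]{De}. By the Picard--Lefschetz formula at most one irreducible summand has non-trivial monodromy around $t_0$, and it lies in $H^m$. The other summands extend to $\CC^*$, so they have rank one and finite order. Suppose that one of them maps non-trivially to $P^p(U_t)$, where $0<p\le m$. It becomes trivial after extracting a root of $t$. By the global invariant cycle theorem~\cite[Th\'eor\`eme~4.1.1]{De} we get $P^p(U')\ne0$ for the corresponding cover $U'$ of $U$. This is impossible, since $\dim U'=m+1$.

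It follows that $H^p(Y)\subset H_\amb$ for $p<m$, and by the hard Lefschetz theorem also for $p>m$. The quotient $H^*(Y)/H_\amb$ contains the class of $\omega$, so it is the unique summand $T$ ramified at $t_0$. We realize $T$ as the orthogonal complement of the monodromy invariants $H_\amb$. Finally, for a very general $t$ the space $\Hdg(Y)$ is preserved by the monodromy. It contains $H_\amb$ and does not contain $\omega$, so it equals $H_\amb$.
\end{proof}

Let $\nu(G)$ be the number of cones of $\Sigma$ of dimension $\dim G$ contained in $G$. Denote by $[H^k]$ the coefficient of $H^k$ in a power series, and put
$$
\chi_\vir=\frac1{\prod a_j}\,[H^N]\prod_{j=0}^N(1+a_jH)\prod_{i=0}^c\frac{d_iH}{1+d_iH}.
$$
This is the degree of the top Chern class of the virtual tangent bundle of $Z$.

\begin{lemma}\label{lem:stringy}
If $Y$ is birational to a smooth projective variety $Y'$ with trivial canonical class, then
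$$
\chi(Y)-\chi(Y')=(-1)^n\Big(\sum_{G\ne0}\eps(G)\nu(G)+\chi_\vir-N-1\Big).
$$
\end{lemma}

\begin{proof}
The form $\omega$ vanishes nowhere on $Y'$, so the pair $(Y,-D|_Y)$ is crepant birational to $Y'$. The invariance of the stringy Euler number~\cite{Ba} gives
$$
\chi(Y')=\sum_\sigma\chi(Y\cap O_\sigma)\prod_{\rho\in\sigma}\frac1{|\rho|}.
$$
By Lemma~\ref{lem:strata} a cone $\sigma\ne0$ contributes only if $\dim\sigma=\dim G$ and all $m_i(G)\ge2$. In this case $\chi(Y\cap O_\sigma)=(-1)^n\eps(G)g(G)$. For any face $G=(J,I)$ the sum of $\prod|\rho|^{-1}$ over the maximal cones of $\Sigma$ in $G$ equals
$$
\int_Ge^{-|k|}dk=\frac{g(G)}{\prod_{j\in J}a_j}\int_{\RR_{\ge0}^I}e^{-\sum v_i}\frac{(\sum d_iv_i)^{|J|-1}}{(|J|-1)!}\,dv=g(G)h(G).
$$
Here $dk$ is the lattice measure, and $h(G)$ is the complete symmetric polynomial of degree $|J|-1$ in $d_i$, $i\in I$, divided by $\prod_{j\in J}a_j$. Hence
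\begin{equation}\label{eq:difference}
\chi(Y)-\chi(Y')=(-1)^n\sum\eps(G)\big(g(G)\nu(G)-g(G)^2h(G)\big),
\end{equation}
where the sum is taken over the non-zero faces with all $m_i(G)\ge2$.

We may extend this sum to all non-zero faces. Indeed, the additional faces have $g(G)=1$ by Remark~\ref{rem:coprime}. Sort them by the smallest $i$ with $m_i(G)\le1$. Those with $m_i=1$ are exactly the facets not containing $e_i$ of those with $m_i=0$, and each occurs once. If $m_i(G)=0$, then the maximal cones in $G$ are obtained by adding $e_i$ to the maximal cones in these facets. Since $|e_i|=1$, the term of $G$ cancels the terms of these facets.

Now replace $g(G)$ by $1$ in~\eqref{eq:difference}. This affects only the faces $(\{j\},I)$ with $I\subset\{0,1\}$, for which $\nu=1$ and $h=1/a_j$. The terms with $I=\{0\}$ and $I=\{0,1\}$ have equal $g$ and cancel each other, while $g=a_j$ for $I=\{1\}$. So the sum in~\eqref{eq:difference} equals
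$$
\sum_{G\ne0}\eps(G)\nu(G)-\sum_{G\ne0}\eps(G)h(G)+\sum_{j=0}^N\Big(\frac1{a_j}-1\Big).
$$
It remains to note that, summing first over $I$, one gets
\[
\sum_{G\ne0}\eps(G)h(G)=\sum_{J\ne\varnothing}\frac1{\prod_{j\in J}a_j}[H^{|J|-1}]\Big(1-\prod_{i=0}^c\frac{d_iH}{1+d_iH}\Big)=\sum_{j=0}^N\frac1{a_j}-\chi_\vir.\qedhere
\]
\end{proof}

\section{Quantum cohomology of the fibers}\label{sec:quantum}

For a smooth projective variety consider the big quantum multiplication by the Euler vector field at the formal general point $\tau$ of the space of Hodge classes. Extend the scalars to an algebraic closure of the fraction field of the ring of power series in $\tau$ and the Novikov variables. We call the generalized eigenspaces of this operator \emph{atoms}. An atom is a representation of the Hodge group. So it has a grading by $p-q$, an Euler characteristic, and a subspace of Hodge classes.

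\begin{theorem}[{\cite[\S5.4]{KKPY}, based on~\cite{Ir23}; see also~\cite{Ir26}}]\label{thm:atoms}
As representations of the Hodge group, the atoms of the blow-up of a smooth projective variety along a smooth center of codimension $r$ are the atoms of the variety together with $r-1$ copies of the atoms of the center. A connected smooth projective variety with nef canonical class has only one atom.
\end{theorem}

\begin{corollary}\label{cor:atom}
Suppose that $Y$ is birational to a smooth projective variety $Y'$ with trivial canonical class. Then the atom of $Y$ containing $H^{m,0}(Y)$ has Euler characteristic $\chi(Y')$, and its space of Hodge classes has dimension at least $2$.
\end{corollary}

\begin{proof}
One has $h^{m,0}=1$, and the centers in a weak factorization of $Y\dashrightarrow Y'$ have no classes with $p-q=m$. So our atom has the same invariants as $H^*(Y')$.
\end{proof}

To find the atoms of $Y$ we pass to $\widehat V$. Put
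$$
\mathcal I=c_1(L_0)\cdots c_1(L_c)\,H^*(V)\subset H^*(V)=H^*(\widehat V).
$$
This is the space of classes supported on the zero section $V\subset\widehat V$. The bundles $L_i$ are globally generated, and the Poincar\'e pairing is non-degenerate on $H_\amb=\Hdg(Y)$. Under these conditions quantum Serre duality takes the following form.

\begin{theorem}[{\cite[Corollary~1.2]{IMM}}]\label{thm:Serre}
After an invertible change of the parameter $\tau\in H^*(V)$, the push-forward $H_\amb\to\mathcal I$ is an isomorphism that intertwines the quantum connections of $Y$ and $\widehat V$. In particular, it intertwines the quantum multiplications by the Euler vector fields.
\end{theorem}

Next we recall the mirror of the semi-projective toric variety $\widehat V$ from~\cite{Ir17}. Choose a finite set $\mathcal A\subset C\cap\Lambda$ that contains $0$ and the ray generators of $\Sigma$. Let $R$ be the ring of power series in the Novikov variables $Q$ and in variables $y_k$, $k\in\mathcal A$, centered at $y_k=1$ for the ray generators and at $y_k=0$ otherwise. Let $\mm$ be its maximal ideal.

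For $k=(u,v)\in C\cap\Lambda$ put $w_k=Q^{\beta(k)}z^up^v$. Here $\beta$ is piecewise linear, and $\beta(k)+\beta(l)-\beta(k+l)$ is an effective curve class that vanishes exactly when $k$ and $l$ lie in one cone of $\Sigma$. Thus $\bigoplus Rw_k$ is a ring, and its reduction modulo $\mm$ is the Stanley--Reisner ring of $\Sigma$. Put
$$
F=\sum_{k\in\mathcal A}y_kw_k.
$$
Let $A$ be the $\mm$-adic completion of the quotient of $\bigoplus Rw_k$ by the \emph{logarithmic derivatives} $\sum\alpha(k)y_kw_k$, $\alpha\in\Lambda^\vee$. Then $A/\mm A=H^*(\widehat V)$. We take $\mathcal A$ so large that the $w_k$, $k\in\mathcal A$, span this space.

\begin{theorem}[{\cite[Theorems~1.1, 1.2, and \S3]{Ir17}}]\label{thm:mirror}
There are a formal map $\tau(y)$ and an isomorphism of $R$-algebras from $A$ to the quantum cohomology of $\widehat V$ at $\tau(y)$ which is the identity modulo $\mm$. It sends $w_k$ to the Seidel element of the cocharacter $k$, which equals $\partial\tau/\partial y_k$ for $k\in\mathcal A$. It sends $F$ to the Euler vector field.
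\end{theorem}

This is the non-equivariant limit of Iritani's result. The last assertion follows from its compatibility with connections and gradings. Namely, if $w_k$ has cohomological degree $2b_k$, then the connection in the direction of $c_1$ contributes $\sum b_ky_kw_k$, and the grading of the parameters contributes $\sum(1-b_k)y_kw_k$.

Let $\KK$ be an algebraic closure of the fraction field of $R$. Then $F$ is a function with algebraically independent coefficients on the affine toric variety $W=\Spec\KK[C\cap\Lambda]$. For a face $G$, let $\ell(G)$ be the length at the vertex of the quotient of $\KK[G\cap\Lambda]$ by the logarithmic derivatives of the restriction of $F$. These lengths are finite, as the next proof shows.

\begin{proposition}\label{prop:spectrum}
The quantum multiplication by the Euler vector field on $H_\amb$ has
$$
M=(-1)^n\sum_{G\ne0}\eps(G)\big(\nu(G)-\ell(G)\big)
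$$
simple eigenvalues, and at most one eigenvalue besides these.
\end{proposition}

\begin{proof}
The map $\tau(y)$ is a formal submersion by the choice of $\mathcal A$. The map $H^*(V)\to\Hdg(Y)$ is surjective, and so the numerical classes of curves on $Y$ embed into those on $V$. By Theorems~\ref{thm:Serre} and~\ref{thm:mirror}, we have to describe the multiplication by $F$ on $\mathcal I\otimes\KK\subset A_\KK$.

We claim that $\mathcal I\otimes R=w_eA$, where $e=\sum e_i$. The zero section $V$ is the common zero locus of the non-constant regular characters on $\widehat V$. So a connected compact curve that meets $V$ lies in $V$, and hence $\mathcal I\otimes R$ is an ideal for the quantum product. The Seidel element of $e$ is defined by stable maps in section classes to the $\widehat V$-bundle over $\PP^1$ associated with $e$, see~\cite[\S2.3]{Ir17}. As $e$ is an interior point of $C$, each non-constant regular character maps this bundle to a negative line bundle on $\PP^1$. Therefore all these stable maps land in the subbundle with fiber $V$, and $w_e\in\mathcal I\otimes R$. Modulo $\mm$ one has $w_e=\pm\prod c_1(L_i)$, and the claim follows from Nakayama's lemma.

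Since $R$ is complete and $A/\mm A$ is finite-dimensional, $A$ is a direct factor of the ring whose completion it is. Thus $\Spec A_\KK$ is a finite open and closed subscheme of the zero scheme of the logarithmic derivatives in $W$. For a face $G$ put $A_G=A/(w_k : k\notin G)$. The Stanley--Reisner ring of $\Sigma|_G$ is Cohen--Macaulay, and modulo $\mm$ the logarithmic derivatives give its linear system of parameters. Hence $A_G$ is free of rank $\nu(G)$ over $R$. Taking $G=0$ we see that $\Spec A_\KK$ contains the vertex of $W$.

Let $M(G)$ be the number of points of $\Spec A_\KK$ in the orbit $W_G\subset W$ corresponding to a face $G\ne0$. If $g(G)>1$, then $\nu(G)=1$ by Remark~\ref{rem:coprime}, so $M(G)=0$. If $g(G)=1$, then $W_G$ has a neighborhood $W_G\times\mathbb A^s$, on which
$$
F=F_G+\zeta_1F_{G,1}+\ldots+\zeta_sF_{G,s}+O(\zeta^2).
$$
Since $\mathcal A$ generates $C\cap\Lambda$, the exponents of $F_G$ generate the character lattice of $W_G$, and the Laurent polynomials $F_{G,b}$ are non-zero. All coefficients are independent. So the critical points of $F_G$ on $W_G$ are non-degenerate, and no $F_{G,b}$ vanishes at them. Thus $\Spec A_\KK$ is reduced away from the vertex, and
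$$
\nu(G)=\ell(G)+\sum_{0\ne G'\subset G}M(G').
$$
M\"obius inversion in the face lattice of $C$ gives $M(C)=M$.

The function $w_e$ vanishes exactly outside the open orbit. So $w_eA_\KK$ is the sum of $M$ lines and a module supported at the vertex. Finally, if $P$ is the vertex or one of our $M$ points, then $\partial F(P)/\partial y_k=w_k(P)$ for $k\in\mathcal A$. Hence the values of $F$ at these points are pairwise different.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to compute the alternating sum of the lengths $\ell(G)$. This is where the singularities of $Z$ enter.

\begin{lemma}\label{lem:Milnor}
There is an integer $\theta>0$ such that
$$
\sum_{G\ne0}\eps(G)\ell(G)=N+1-\chi_\vir+(-1)^n\theta.
$$
\end{lemma}

\begin{proof}
Drop the constant term of $F$. Then its Newton polyhedron at the vertex is that of the maximal ideal, and $F$ is non-degenerate with respect to it. So for every $G\ne 0$ the logarithmic derivatives generate a reduction of the maximal ideal of the vertex in the Cohen--Macaulay ring $\KK[G\cap\Lambda]$, localized at that vertex. As in~\cite{Kou}, it follows that $\ell(G)$ is the normalized volume of the part of $G$ below the Newton polyhedron. The same holds over $\CC$, so from now on we give $F$ general complex coefficients. By the Kouchnirenko--Varchenko formula for toric varieties~\cite[\S3]{MT}, the sum of these volumes with the signs $(-1)^{\dim G-1}=\eps(G)$ is the Euler characteristic of the Milnor fiber of $F$ at the vertex of $W$.

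Let $\CC^*$ act on the variables $z_j$ and $p_i$ with weights $a_j$ and $-d_i$, and put
$$
\widetilde W=\big((\CC^{N+1}\setminus\{0\})\times\CC^{c+1}\big)/\CC^*.
$$
The morphism $\widetilde W\to W$ is proper. It contracts $\PP=\{p=0\}$ to the vertex and is an isomorphism elsewhere. So our sum equals the Euler integral $\int_\PP\chi_x\,d\chi$, where $\chi_x$ is the Euler characteristic of the Milnor fiber of $F$ at $x\in\widetilde W$. As $\mathcal A$ contains all points of height $1$, we have
$$
F=\sum_{i=0}^cp_iF_i(z)+O(p^2),
$$
where $F_i$ is a general polynomial of degree $d_i$. We may take $X$ to be given by $F_1,\ldots,F_c$, and $Z\subset X$ by $F_0$.

If $x\notin Z$, then $dF\ne0$ at $x$ in an orbifold chart. The Milnor fiber is then a finite linear quotient of a ball, and $\chi_x=1$.

Let $x\in Z$. Then $\widetilde W$ is smooth at $x$, with local coordinates $p_0,\ldots,p_c$, $F_1,\ldots,F_c$, $\zeta_1,\ldots,\zeta_n$. Apply the Morse lemma with parameters to the $2c$ variables $p_i$ and $F_i$, $i\ge1$. It shows that $F$ is the sum of a non-degenerate quadratic form in $2c$ variables and a function $p_0\Phi(p_0,\zeta)$, where $\Phi(0,\zeta)$ is a local equation of $Z$ in $X$. By the Thom--Sebastiani theorem we can compute $\chi_x$ from $p_0\Phi$. In particular, $\chi_x=0$ if $Z$ is smooth at $x$.

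Suppose that $x$ is a singular point of $Z$ with Milnor number $\mu_x$. The map $(p_0,\Phi)$ defines an isolated complete intersection singularity. Its critical scheme $\Gamma=\{\partial\Phi/\partial\zeta=0\}$ is a curve that is finite of degree $\mu_x$ over the $p_0$-line. If $\Phi$ vanished on a component of $\Gamma$, then so would $d\Phi$. Then $F$ would have a curve of critical points through the vertex of $W$, contrary to the finiteness of $\ell(C)$. Thus the intersection number $\theta_x=\Gamma\cdot\{\Phi=0\}$ at $x$ is finite and positive.

The Milnor fiber of $p_0\Phi$ is the preimage of an annulus under a good representative of $(p_0,\Phi)$, cf.~\cite{Ne}. The Euler characteristic of a fiber of this map exceeds that of a smooth fiber by $(-1)^n$ times the sum of its Milnor numbers. The annulus has Euler characteristic $0$, so
$$
\chi_x=(-1)^n\,\Gamma\cdot\{p_0\Phi=0\}=(-1)^n(\mu_x+\theta_x).
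$$
Summing up, we get
$$
\int_\PP\chi_x\,d\chi=N+1-\chi(Z)+(-1)^n\sum_x(\mu_x+\theta_x).
$$
Since $Z$ is a divisor with isolated singularities in the smooth variety $X$, one has $\chi_\vir=\chi(Z)+(-1)^{n-1}\sum\mu_x$, see~\cite{Pa}. So the lemma holds with $\theta=\sum\theta_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
A very general fiber of $f_X$ is birational to $Y$. Suppose that $Y$ is birational to a smooth projective variety $Y'$ with trivial canonical class.

Quantum multiplication by the Euler vector field at a point of $H_\amb$ commutes with the monodromy. By Lemma~\ref{lem:Hodge} and Schur's lemma it preserves $H_\amb$ and acts on $T$ by a scalar. So the atom containing $H^{m,0}(Y)$ contains $T$. By Corollary~\ref{cor:atom} its eigenvalue has multiplicity at least $2$ on $H_\amb$. Proposition~\ref{prop:spectrum} now shows that the other atoms are $M$ lines in the even cohomology. Applying Corollary~\ref{cor:atom} once more, we obtain
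$$
\chi(Y)-\chi(Y')=M.
$$
On the other hand, Lemmas~\ref{lem:stringy} and~\ref{lem:Milnor} give
$$
\chi(Y)-\chi(Y')=M+\theta>M.
$$
This contradiction proves the first assertion. The second one follows, because a general fiber of a smooth Calabi--Yau compactification is a smooth projective variety with trivial canonical class.
\end{proof}

\section{Examples}\label{sec:examples}

Smooth Fano varieties all of whose anticanonical divisors are singular were found by H\"oring and Voisin~\cite{HV}. They also occur among weighted complete intersections. We write $1^k$ for $k$ weights equal to $1$.

\begin{example}\label{ex:main}
Let $c\ge1$ and $r\ge2$, and put $b=r^2+r-1$. Let $X$ be a general complete intersection of one hypersurface $X_1$ of degree $(r+1)(r+2)$ and $c-1$ hypersurfaces of degree $b$ in
$$
\PP(1^{bc+r},r+1,r+2).
$$
Its index is $r$. The number $b$ is the Frobenius number of $r+1$ and $r+2$, so it does not lie in the semigroup they generate. It is coprime to both of them, and $b-1=(r-1)(r+2)$.

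The hypersurface $X_1$ is smooth and misses the singular points of $\PP$. The variables of weight $1$ have a single common zero $P$ on $X_1$, and they give local coordinates there. So the linear systems of degrees $b$ and $r$ on $X_1$ have no base points except $P$. Divisors of degree $b$ pass through $P$ with an arbitrary tangent hyperplane, while divisors of degree $r$ have multiplicity at least $r$ at $P$. By Bertini's theorem $X$ is smooth and well formed, and $P$ is the only singular point of $Z$. Hence Theorem~\ref{thm:main}(ii) applies to $X$.

For $r=2$ we get, in particular, a sevenfold of degree $12$ in $\PP(1^7,3,4)$ and a complete intersection of bidegree $(12,5)$ in $\PP(1^{12},3,4)$. The sevenfold has
$$
f_X=\frac{(1+\xi_1+\ldots+\xi_6)^{12}}{\xi_1\xi_2\xi_3\xi_4\xi_5\,\xi_6^3\,\xi_7}+\xi_7.
$$
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first assertion follows from Theorems~\ref{thm:PS} and~\ref{thm:main}(i), since $f_X$ satisfies the period and toric conditions by~\cite[\S4]{PS26}. The second one follows from Theorem~\ref{thm:main}(ii) and Example~\ref{ex:main}.
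\end{proof}

\begin{remark}
If $Z$ is smooth, the same computation gives $\theta=0$, and our obstruction disappears. For varieties of index $1$ a general anticanonical divisor is always smooth, see~\cite{PST}.
\end{remark}

\begin{question}
Does $f_X$ have a smooth Calabi--Yau compactification whenever $X$ has a smooth anticanonical divisor? Do the varieties of Example~\ref{ex:main} have toric Landau--Ginzburg models that are not fiberwise birational to $f_X$?
\end{question}

\end{document}
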